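\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\overline{\rm Tr}\,}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Regimes of hot lattice QCD at large $N_c$ and the absence of $N_c^1$ scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hot QCD has been proposed to pass through a phase in which the pressure and
the fluctuations of conserved charges both scale as $N_c^1$. We prove that
Hamiltonian lattice QCD has no such phase in the 't~Hooft limit, for any
coupling and any positive quark masses. Below the temperature $T_d$ where the
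pressure becomes of order $N_c^2$, all normalized winding Wilson loops vanish
and the quark number susceptibilities are $o(N_c)$. Center symmetry is
derived, not assumed. If in addition the pure glue theory has a unique planar
vacuum and its own pressure is $o(N_c)$ below $T_d$, then so is the pressure
of QCD, and the quark condensate keeps its vacuum value up to $T_d$.
\end{abstract}

\section{Introduction}

This paper examines which powers of $N_c$ can occur in the thermodynamics of
QCD. Ref.~\cite{G} distinguishes three regimes, with scaling $N_c^0$, $N_c^1$
and $N_c^2$, and expects three phases at large $N_c$. We show that on the
lattice the middle one cannot occupy an interval of temperatures in this
limit. The results are stated in Sec.~\ref{res} and proved in
Secs.~\ref{paths}--\ref{quarks}.

\section{The $N_c^1$ regime and earlier large $N_c$ arguments}

The $N_c^1$ scaling of a confined, chirally symmetric stringy fluid between
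$T_{ch}$ and $T_d$ was proposed in Ref.~\cite{CG1}. It was extended to
conserved charges in Refs.~\cite{CG2,G5}. A related regime with liberated
quarks and confined gluons is described in Refs.~\cite{FFHM,McL}. In the
string gas model of Ref.~\cite{FFHM} its width goes to zero at large $N_c$.
Simulations at $N_c=3,4,5$, however, show little change of the chiral
crossover \cite{DeG}. Ref.~\cite{Dat} confronts both pictures with the
$N_c=3$ data.

There are well known arguments against a thermal term of order $N_c$. If
center symmetry is unbroken, the planar loop equations do not depend on $T$.
If the same solution is selected at each $T$, neither do the Wilson loops and
the condensate \cite{EK,GN,Pis,KUY}. The conclusion about the condensate also
follows if the medium is a dilute hadron gas \cite{Coh}, which is the point in
dispute. The relation between center symmetry and the scaling of the free
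energy \cite{Tho} is explicit at weak coupling on a sphere \cite{Aha} and is
argued to hold more generally \cite{HW}. We know of no proof for the
interacting theory in a large volume.

We prove that a pressure $o(N_c^2)$ by itself forces the loops of every shape
and every nonzero winding number to vanish, also with dynamical quarks. The
proof uses neither an expansion in the coupling nor large $N_c$
factorization.

\section{The $N_c$ scaling below $T_d$}\label{res}

Write $N=N_c$. We use the Kogut--Susskind Hamiltonian \cite{KS} on a periodic
lattice of unit spacing with $V=L^3$ sites:
\begin{gather}
H=H_g+\sum_{f=1}^{N_F}q_f^\dagger(K+m_f\gamma_0)q_f,\qquad
K=-i\boldsymbol\alpha\cdot\boldsymbol\nabla-\tfrac r2\gamma_0\Delta,\\
H_g=\frac{\lambda}{2N}\sum_{\rm links}E^aE^a
+\frac{2N}{\lambda}\sum_p(N-\re\tr U_p).
\end{gather}
Here $\boldsymbol\nabla$ is the symmetric covariant difference, $\Delta\le0$
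is the covariant Laplacian, and $r\ge0$. For $r=0$ the chiral limit is
$m_f=0$, so arbitrarily light quarks are included. We take $N\to\infty$ at
fixed $\lambda>0$, $N_F$, $m_f$ and $T=1/\beta$. The size $L$ tends to
infinity with $N$ at an arbitrary rate, so the thermodynamic limit may be
taken first. We put
\[ n=N^2V . \]

Let $Z$ be the grand partition function of the states obeying the Gauss law,
and $E_0$ the ground state energy. The pressure is
$P=(\log Z+\beta E_0)/\beta V$. The chemical potentials $\mu_f$ vanish unless
shown, and $\chi_f=\partial^2P/\partial\mu_f^2|_{\mu=0}$. A subscript $g$
refers to the pure glue theory. The pressure increases with $T$, and we define
\begin{equation}
T_d=\sup\{T:\ P_g(T)=o(N^2)\}.
\end{equation}
We shall see that $P-P_g=O(N)$, so $P$ defines the same $T_d$.

\begin{theorem}\label{t1}
Let $0<T<T_d$ and $m_f>0$. Then the normalized Polyakov loop of QCD tends to
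zero, and
\begin{equation}
\chi_f=o(N),\qquad P(T,\mu)-P(T,0)=o(N)\quad\text{for real }|\mu_f|<m_f .
\end{equation}
In particular, there is no interval of temperatures on which $P$ and $\chi_f$
both scale as $N^1$.
\end{theorem}

This theorem has no dynamical assumption. The next one needs a condition on
the Wilson loops of the vacuum.

In the temporal gauge a thermal configuration is a path of spatial links
$U_t$, $t\in\mathbb R$, together with a gauge transformation $\Omega$, the
Polyakov line, such that $U_{t+\beta}=\Omega\cdot U_t$. Let $\PP$ be their
Feynman--Kac probability measure in the pure glue theory. Let $\PP^0$, with
average $\langle\cdot\rangle_0$, be the path measure of the pure glue vacuum.
We regard $\Omega$ and the covariant shifts $U_{t,i}$, $i=\pm1,\pm2,\pm3$, as
unitary operators on the $NV$-dimensional space of colors and sites. With
$\ntr={\rm Tr}/NV$, a loop $\cC$ of winding number $w$ has the volume average
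\begin{equation}\label{loop}
W_\cC=\ntr\big(U_{t_1,i_1}\cdots U_{t_j,i_j}\,\Omega^w\big).
\end{equation}
The steps add up to zero and the times are arbitrary real numbers. By $\cC+t$
we denote the loop shifted in time.

\medskip\noindent{\bf Condition (U).} For every loop with $w=0$ and every
$\beta>0$, the function
\begin{equation}\label{U}
\varphi(y)=\limsup_{N\to\infty}\limsup_{k\to\infty}\frac1{kn}
\log\Big\langle\exp\Big[n\re\, y\sum_{l=1}^k
\big(W_{\cC+l\beta}-\langle W_\cC\rangle_0\big)\Big]\Big\rangle_0
\end{equation}
is $o(|y|)$ as the complex number $y$ tends to zero.
\medskip

In words, the planar vacuum energy has no kink when a Wilson loop is added to
the action. This concerns only pure glue at $T=0$. The usual 't~Hooft counting
gives $\varphi=O(|y|^2)$.

\begin{theorem}\label{t2}
Assume (U), and assume $P_g=o(N)$ below $T_d$, as for a glueball gas. Then for
$0<T<T_d$ and $m_f\ge0$ the pressure, energy density and entropy density of
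QCD are $o(N)$. For $m_f>0$,
\begin{equation}
\langle\bar q_fq_f\rangle_T-\langle\bar q_fq_f\rangle_{T=0}=o(N),
\end{equation}
and the spatial correlators
$\int_0^\beta dt\,\langle J(t,x)J^\dagger(0,0)\rangle$ of
$J=\bar q_f\Gamma q_{f'}$, $f\ne f'$, are independent of $T$ up to $o(N)$ at
each fixed $x$.
\end{theorem}

Both theorems follow from a statement about gluons. Let $D(\cdot\|\cdot)$ be
the relative entropy. We call a sequence of probability measures $\QQ$
\emph{admissible} if $D(\QQ\|\PP)=o(n)$. The measure of QCD is an example,
because the logarithm of the quark determinant is $O(NV)$.

\begin{theorem}\label{t3}
Let $0<T<T_d$ and let $\QQ$ be admissible. If $w\ne0$, then
$\langle W_\cC\rangle_\QQ\to0$. If $w=0$ and (U) holds, then
$\langle W_\cC\rangle_\QQ-\langle W_\cC\rangle_0\to0$.
\end{theorem}

The idea is to cut the time circle into two slabs. A loop can be computed
recursively from the means of its pieces, given the fields on the two cuts
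and $o(n)$ further bits. When the pressure is $o(N^2)$, the mean of a piece
that returns to its cut does not depend on the other cut. A volume count then
shows that a piece crossing a slab has mean zero.

\section{Thermal paths and their entropy}\label{paths}

Fix $\beta'<\beta$ with $1/\beta'<T_d$, and fix an admissible $\QQ$ with
average $\langle\cdot\rangle$. Constants $C$ do not depend on $N$ or $V$.
Mutual information is denoted by $\mathcal I$. We use the chain rule for $D$,
its superadditivity with respect to a product measure, and
\begin{equation}\label{ent}
\EE_\alpha f\le D(\alpha\|\nu)+\log\EE_\nu e^f,\qquad
\alpha(A)\log\frac1{\nu(A)}\le D(\alpha\|\nu)+\log2 .
\end{equation}

The ground state $\psi$ of $H_g$ is positive and gauge invariant. Put
$d\pi=\psi^2dU$. Let $\phi_j\psi$ be the real, normalized, gauge invariant
eigenstates, with excitation energies $e_j\ge0$, and let
\begin{equation}
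k_t(B,B')=\sum_je^{-te_j}\phi_j(B)\phi_j(B'),\qquad z(t)=\sum_je^{-te_j}.
\end{equation}
Then $k_t$ is a Markov kernel relative to $\pi$, with Hilbert--Schmidt norm
$\|k_t\|_{HS}^2=z(2t)$. The condition $T<T_d$ enters only through
\begin{equation}\label{z}
\log z=o(n),\qquad z\equiv z(\beta').
\end{equation}

It is convenient to pass to a random gauge. Add to all path measures
independent Haar distributed gauge transformations $g_t$. In the thermal case
take them for $0\le t<\beta$ and set $g_{t+\beta}=g_t\Omega^{-1}$. Each random
variable below uses only countably many of them, so conditional laws exist.
For an interval $I=[a,b]$ shorter than $\beta$ define the slab data
\[
B_t=g_t\cdot U_t,\qquad \omega_I=(B_t,\ g_tg_a^{-1})_{t\in I}.
\]
In the thermal case they have period $\beta$. Under $\PP^0$, $B_t$ is a
reversible Markov process with kernel $k_t$, and $\omega_{[a,b]}$ depends on
earlier slabs only through $B_a$.

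Call $a<b$ a \emph{cut} if $\tau=b-a$ and $\beta-\tau$ both exceed $\beta'/2$.
Under $\PP$ the pair $(B_a,B_b)$ has density
\begin{equation}\label{pair}
k_\tau k_{\beta-\tau}/z(\beta)
\end{equation}
relative to $\pi\otimes\pi$. Given this pair, $\omega_{[a,b]}$ and
$\omega_{[b,a+\beta]}$ are independent, and each has the vacuum law
conditioned on its end points. To see this, change variables from
$(g_a,g_b,\Omega)$ to $(g_a,g_bg_a^{-1},g_{a+\beta}g_b^{-1})$. Each slab then
carries its own Gauss law projector.

A \emph{label} $\xi$ is any random variable with at most $e^{o(n)}$ values.
Conditioning on it raises the mean relative entropy by at most the logarithm
of this number. Hence, for any cut,
\begin{equation}\label{lab}
\big\langle D(\QQ(\cdot|\xi)\|\PP)\big\rangle=o(n),\qquad
\mathcal I(\omega_{[a,b]};\omega_{[b,a+\beta]}\,|\,B_a,B_b,\xi)=o(n).
\end{equation}

\begin{lemma}\label{l1}
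For any cut, any label and $0<\sigma\le\min(1,\beta/2)$:

(i) $\langle D(\QQ(B_b\in\cdot\,|B_a,\xi)\|{\rm Haar})\rangle\le Cn$;

(ii) $\langle 1-\re\ntr U_{t+\sigma,i}U_{t,i}^\dagger\rangle\le C\sqrt\sigma$;

(iii) $\mathcal I(B_a;B_b|\xi)=o(n)$.
\end{lemma}

\begin{proof}
(i) On a compact $d$-dimensional manifold of nonnegative Ricci curvature, the
Li--Yau Harnack inequality \cite{LY} between times $t$ and $2t$ bounds the
heat kernel, relative to the normalized volume, by
$2^{d/2}e^{{\rm diam}^2/4t}$. For $SU(N)$ with metric $\tr X^\dagger X$ we
have $d<N^2$ and ${\rm diam}^2\le4\pi^2N$, and our heat time is
$\lambda t/4N$. The magnetic energy lies between $0$ and $Cn$. So the kernel
of $e^{-tH_g}$ is at most $e^{Cn}$ for $t\ge\beta'/2$, and $Z_g\ge e^{-Cn}$.
Thus $(B_a,B_b)$ has Haar density at most $e^{Cn}$ under $\PP$. Now use
(\ref{lab}).

(ii) By the same bounds, the path on $[t,t+\sigma]$ has relative entropy at
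most $Cn$ with respect to stationary Brownian motion. Under the latter,
$f=NV(1-\re\ntr U_{t+\sigma,i}U_{t,i}^\dagger)$ has drift at most $CNV$ and
quadratic variation at most $CV$ per unit $\sigma$. Hence
$\log\EE e^{Nf/\sqrt\sigma}\le Cn$, and (\ref{ent}) gives the claim.

(iii) Put $\varrho_t=k_{\beta'}(B_t,B_t)$, whose $\pi$-integral is $z$. The
terms of $k_\tau$ with $e_j\le E$ add up to at most
$e^{\beta'E}\sqrt{\varrho_a\varrho_b}$. The remainder $k^>$ obeys
$\|k^>\|_{HS}^2\le ze^{-(2\tau-\beta')E}$. Where
$k_\tau>2e^{\beta'E}\sqrt{\varrho_a\varrho_b}$ we have $k_\tau\le2k^>$. By
(\ref{pair}) and Cauchy--Schwarz, this event has $\PP$-probability at most
$2ze^{-(\tau-\beta'/2)E}$, for every $E\ge0$. Then (\ref{ent}) and (\ref{z})
give $\langle\log(k_\tau/\sqrt{\varrho_a\varrho_b})\rangle\le o(n)$, and
likewise for $k_{\beta-\tau}$. Comparing with the product density
$\varrho_a\varrho_b/z^2$,
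\[
\mathcal I(B_a;B_b)\le D(\QQ\|\PP)
+\Big\langle\log\frac{z^2k_\tau k_{\beta-\tau}}{\varrho_a\varrho_b}\Big\rangle\le o(n).
\]
Conditioning on $\xi$ adds at most $o(n)$.
\end{proof}

\section{Conditional means of Wilson lines}

From here to the end of Sec.~\ref{vac}, limits in $N$ are taken along an
arbitrary free ultrafilter. This suffices for Theorem~\ref{t3}.

A \emph{line} is a sequence of random operators on the space of colors and
sites, with operator norm bounded uniformly in $N$, whose only nonzero
$N\times N$ blocks $X_x$ are at the positions $(x,x+e)$ for one fixed
$e\in\mathbb Z^3$. Products and adjoints of lines are lines. Put
\[
(X,Y)=\re\ntr X^\dagger Y,\qquad |X|^2=(X,X),\qquad
\|X\|_2^2=\lim\langle|X|^2\rangle .
\]
We identify lines at zero distance. Their span, completed in $\|\cdot\|_2$, is
a Hilbert space.

Countably many labels can be merged into one: keep the first $j(N)$ of them,
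with $j(N)\to\infty$ slowly. So for a line $Y$ and random data $S$, some label
maximizes $\|\EE[Y|S,\xi]\|_2$, and further labels do not change this
conditional expectation. We call it the \emph{mean} $[Y]_S$. It is the
orthogonal projection of $Y$ on the lines that are functions of $S$ and a
label. We say that $Y$ is \emph{centered} given $S$ if $[Y]_S=0$.

Lemmas \ref{l2} and \ref{l3} hold on any sequence of probability spaces.

\begin{lemma}\label{l2}
Let $Y=Y(S,\omega)$ be centered given $S$. Let $\nu_S$ be any family of
probability laws for $\omega$, let $\eta>0$, and let $0<c_N\to0$. There is an
event $G$, determined by $(S,\omega)$ and of probability tending to one, such
that
\begin{equation}\label{half}
\nu_S\big(G\cap\{(h,Y)>\eta\}\big)\le e^{-c_Nn}
\end{equation}
for every value of $S$ and every matrix $h$ with $|h|\le1$.
\end{lemma}

\begin{proof}
For each value of $S$ start from the whole space. As long as some $h$ violates
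(\ref{half}) on the remaining set, remove $\{(h,Y)>\eta\}$. One can take $h$
from a fixed countable dense set, so the procedure is measurable. It stops
after at most $e^{c_Nn}$ steps and leaves $G$. The step $\xi$ at which
$\omega$ is removed is a label. Let $h(S,\xi)$ be the matrix used at that
step, and zero on $G$. Then
$\eta\,\QQ(G^c)\le\langle(h,\EE[Y|S,\xi])\rangle\to0$.
\end{proof}

The next lemma is a form of Voiculescu's freeness with amalgamation
\cite{Voi1} that needs no unitary invariance. That small covariances lead to
freeness is the theme of Ref.~\cite{BBH}. Producing concentration at a small
entropy cost goes back to Refs.~\cite{Aus,Eld}, and matrix algebras of
vanishing entropy are studied in Ref.~\cite{HJNS}. We also use the random
trace estimator \cite{Hut} and the rectangle argument of communication
complexity.

\begin{lemma}\label{l3}
Let $\mathcal I(\omega;\omega'|S)=o(n)$. Let the lines $Y_j(S,\omega)$ and
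$Z_j(S,\omega')$, $j\le k$, be centered given $S$. Then
$\langle\ntr Y_1Z_1\cdots Y_kZ_k\rangle\to0$.
\end{lemma}

\begin{proof}
Take all operator norms at most one. If the claim fails, then after a change
of phase $f=\re\ntr Y_1Z_1\cdots Y_kZ_k$ has $\langle f\rangle\to7\delta>0$.
Choose $\zeta\to0$ with $\zeta\ge1/\log N$ and
$\mathcal I(\omega;\omega'|S)\le\zeta n$. Let $\nu,\nu'$ be the conditional
laws of $\omega,\omega'$ given $S$. Apply Lemma~\ref{l2} with these laws, with
$c_N=\sqrt\zeta$ and with a small $\eta$. This gives an event $G$ for all
$Y_j$ and an event $G'$ for all $Z_j$.

The event $A=\{f\ge5\delta\}\cap G\cap G'$ has probability at least
$2\delta-o(1)$. By Markov's inequality there is a value of $S$ at which $A$
has conditional probability at least $\delta/2$, and the conditional law has
relative entropy at most $2\zeta n/\delta$ with respect to
$\bar\nu=\nu\otimes\nu'$. Fix this value. By (\ref{ent}),
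$\bar\nu(A)\ge e^{-C\zeta n}$.

\emph{Step 1: a product set on which $f$ is large.} Let $u$ be uniform on the
unit sphere of $\mathbb C^{NV}\otimes\mathbb C^p$, with
$p=\lceil C_1\zeta N\rceil$. By concentration on the sphere,
$\re\, u^\dagger Y_1\cdots Z_ku$ differs from $f$ by more than $\delta/2$ with
probability at most $2e^{-\delta^2pNV/C}$. For large $C_1$, Fubini's theorem
gives a fixed $u$ for which the set $A'$ of such exceptional
$(\omega,\omega')$ has $\bar\nu(A')\le\delta\bar\nu(A)/6$.

Apply $Z_k,Y_k,\dots,Y_1$ to $u$ in turn. After each step round the vector to
a fixed $\delta/4k$-net of the unit ball. There are at most $e^{C\zeta n}$
possible lists of rounded vectors. Each step uses only $\omega$ or only
$\omega'$, so the pairs in $G\times G'$ with a given list form a product set.
The list determines an estimate $f'$ with $|f'-f|\le\delta$ outside $A'$.
Therefore
\[
\int_{(G\times G')\cap\{f'\ge4\delta\}}(f-2\delta)\,d\bar\nu
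\ge\delta\bar\nu(A)-3\bar\nu(A')\ge e^{-C\zeta n}.
\]
One of the product sets, $R\times R'$, obeys the same bound with a larger $C$.
Its measure is at least $e^{-C\zeta n}$, and the average of $f$ on it is at
least $2\delta$. Let $\nu_R,\nu'_{R'}$ be the laws conditioned on $R,R'$.

\emph{Step 2: a concentrated product measure.} Write
$\mathbf Y=(Y_1,\dots,Y_k)$ and similarly $\mathbf Z$. Over pairs of
probability measures maximize
\[
\Phi=\EE_{\alpha\otimes\alpha'}f
+\frac\delta{2k}\big(|\EE_\alpha\mathbf Y|^2+|\EE_{\alpha'}\mathbf Z|^2\big)
-\frac{D(\alpha\|\nu_R)+D(\alpha'\|\nu'_{R'})}{\zeta n}.
\]
A maximizer exists, because sets of bounded relative entropy are compact for
setwise convergence and $f$ is a finite sum of products of bounded functions.
At the maximum $\Phi\ge2\delta$. Hence
\begin{equation}\label{big}
\EE_{\alpha\otimes\alpha'}f\ge\delta,\qquad
D(\alpha\|\nu)+D(\alpha'\|\nu')\le C\zeta n .
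\end{equation}
The functional
$\Phi(\tilde\alpha,\alpha')-\frac\delta{2k}|\EE_{\tilde\alpha}\mathbf Y-\EE_\alpha\mathbf Y|^2$
is also maximal at $\tilde\alpha=\alpha$. It is affine in $\tilde\alpha$ apart
from the entropy term. By the Gibbs variational principle it equals
$\Phi(\alpha,\alpha')-D(\tilde\alpha\|\alpha)/\zeta n$. Maximality of $\Phi$
now gives
\[
|\EE_{\tilde\alpha}\mathbf Y-\EE_\alpha\mathbf Y|^2
\le\frac{2k}{\delta\zeta n}D(\tilde\alpha\|\alpha).
\]
Put $Y_j^\circ=Y_j-\EE_\alpha Y_j$. The dual form of the last inequality is
$\log\EE_\alpha e^{(h,Y_j^\circ)}\le k|h|^2/2\delta\zeta n$. Take for $h$ a
single block $tNVA_0$, where $A_0$ is an $N\times N$ matrix with
$\|A_0\|\le2$. Then
\begin{equation}\label{subg}
\log\EE_\alpha\exp\big(t\re\tr A_0^\dagger Y_{j,x}^\circ\big)\le2kt^2/\delta\zeta .
\end{equation}
The same holds for $Z_j^\circ=Z_j-\EE_{\alpha'}Z_j$.

\emph{Step 3: the contradiction.} Let $\tilde Y$ be an independent copy of
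$Y$ under $\alpha$. Apply (\ref{subg}) and H\"older's inequality at fixed
$\tilde Y$. For any sites $x_j$ this gives
\[
\Big\|\EE_\alpha\bigotimes_jY^\circ_{j,x_j}\Big\|_{HS}^2
=\EE\prod_j\tr\big(\tilde Y_{j,x_j}^{\circ\dagger}Y^\circ_{j,x_j}\big)
\le C\zeta^{-k/2}.
\]
The average of ${\rm Tr}\,Y_1^\circ Z_1^\circ\cdots Y_k^\circ Z_k^\circ$ under
$\alpha\otimes\alpha'$ is a sum of $V$ terms. Each is a complete contraction
of such a tensor with the analogous tensor of the $Z_j^\circ$. By
Cauchy--Schwarz the averaged normalized trace is at most
$C\zeta^{-k/2}/N\to0$.

The measure $\alpha$ is supported in $G$. By (\ref{ent}), (\ref{half}) and
(\ref{big}), $\alpha\{(h,Y_j)>\eta\}\le C\sqrt\zeta$ for all $|h|\le1$. Thus
$|\EE_\alpha Y_j|\le\eta+o(1)$, and likewise for $Z_j$. Replacing the factors
one at a time by their fluctuating parts, we get
$\EE_{\alpha\otimes\alpha'}f\le4^k\eta+o(1)$. This contradicts (\ref{big}) for
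$\eta<4^{-k}\delta$.
\end{proof}

The smallness of the pressure enters through the following lemma.

\begin{lemma}\label{l4}
Let $a<b$ be a cut and $\sigma>0$. If a line $Y$ is a function of
$\omega_{[a,b-\sigma]}$ and a label, then $[Y]_{B_a,B_b}=[Y]_{B_a}$. The time
reversed statement holds as well.
\end{lemma}

\begin{proof}
Decrease $\sigma$ until $2(\tau-\sigma)\ge\beta'$ and
$\theta=2\sigma/\beta'\le1$. Subtracting $[Y]_{B_a}$ and rescaling, we may
assume that $Y$ is centered given $B_a$ and $\|Y\|\le1$. Suppose that
$h=[Y]_{B_a,B_b}$ has $\|h\|_2^2=3\delta>0$.

Let $\xi$ be a common label of $Y$ and $h$. Choose $\zeta\to0$ so that
$\zeta n$ exceeds $1$, $D(\QQ\|\PP)$, $\log z$ and the logarithm of the number
of values of $\xi$. Apply Lemma~\ref{l2} with $S=(B_a,\xi)$,
$c_N=\zeta^{1/4}$, and the vacuum law of $\omega_{[a,b-\sigma]}$ started at
$B_a$. The event $G\cap\{(h,Y)>\delta\}$ has $\QQ$-probability at least
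$\delta$. Apply (\ref{ent}) to its union over the values of $\xi$. We find one
value which, substituted for $\xi$ in $G$, $h$ and $Y$, gives an event of
$\PP$-probability at least $e^{-C\zeta n}$. Keep this value, and let
$\ell\sim\sqrt\zeta\,n$ be an even integer. Then
\begin{equation}\label{low}
\langle1_G(h,Y)^\ell\rangle_\PP\ge\delta^\ell e^{-C\zeta n}.
\end{equation}

For real $f\in L^2(\pi)$ define, with tensor powers over the reals,
\[
(\cK f)(B)=\big\langle1_G\,Y^{\otimes\ell}f(B_{b-\sigma})\,\big|\,B_a=B\big\rangle_0 .
\]
Since $|Y|\le1$, we have $\|\cK\|_{HS}^2\le z(2\tau-2\sigma)\le z$. With a
tilde for an independent copy started at the same $B$,
\[
|\cK f(B)|^2=\EE\big[1_G\tilde1_G(Y,\tilde Y)^\ell f\tilde f\big]
\le\EE\big[f^2\,\tilde1_G(Y,\tilde Y)^\ell\big]
\le(\eta^\ell+2e^{-c_Nn})\,\EE f^2 .
\]
The last step is (\ref{half}) with $h=\pm Y$. As $c_Nn/\ell\to\infty$, the
operator norm obeys $\|\cK\|^2\le3\eta^\ell$. H\"older's inequality gives
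\[
\|\cK k_\sigma\|_{HS}^2=\sum_je^{-\theta\beta'e_j}\|\cK\phi_j\|^2
\le(z\|\cK\|^2)^\theta\|\cK\|_{HS}^{2-2\theta}\le z(3\eta^\ell)^\theta .
\]
By the Markov property, the kernel of $\cK k_\sigma$ is
$k_\tau\langle1_GY^{\otimes\ell}|B_a,B_b\rangle_0$. So by (\ref{pair}) the
left side of (\ref{low}) is at most
$\|k_{\beta-\tau}\|_{HS}\|\cK k_\sigma\|_{HS}\le z(3\eta^\ell)^{\theta/2}$.
Taking $\ell$-th roots gives $\delta\le\eta^{\theta/2}$, which is false for
small $\eta$. The reversed statement follows from reversibility.
\end{proof}

\section{Center symmetry from the scaling of the pressure}\label{center}

We first choose the cut. Call a line $X$ \emph{local in} $I=[a,b]$ if
$g_aXg_a^{-1}$ is a function of $\omega_I$ and a label. The orthogonal
projection on such lines is
$\Pi_IX=g_a^{-1}[g_aXg_a^{-1}]_{\omega_I}\,g_a$. It increases with $I$.
Conjugation by $\Omega$ shifts locality by $\beta$.

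Let $\cN_0$ be a countable family of lines that contains $\Omega$ and all
$U_{t,i}$ with rational $t$. We require it to be closed under products,
adjoints and all $\Pi_J$ for intervals $J$ with rational ends. Let $\cN$ be
its closed linear span. Multiplication by a line is continuous in
$\|\cdot\|_2$, so products and adjoints of lines in $\cN$ are in $\cN$. By
Lemma~\ref{l1}(ii), $U_{t,i}\in\cN$ for all real $t$.

Consider the intervals $[-u,\beta/2+u]$ and $[\beta/2+u,\beta-u]$. For each
$X\in\cN_0$ the norms of the two projections are monotone in $u$. We can thus
choose a small $u$ at which all these norms are continuous. This fixes the cut
$a=-u$, $b=\beta/2+u$. Put $t_{2j}=a+j\beta$, $t_{2j+1}=b+j\beta$ and
$I_j=[t_j,t_{j+1}]$. For nested intervals
$\|\Pi_IX-\Pi_JX\|_2^2=\|\Pi_IX\|_2^2-\|\Pi_JX\|_2^2$. Therefore
\begin{equation}\label{good}
\Pi_{I_j}X=\lim_{J\uparrow I_j}\Pi_JX\in\cN\qquad(X\in\cN),
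\end{equation}
where $J$ runs over rational intervals in the interior of $I_j$.

A \emph{segment} in the slab $I_j$ is a line $Y=g_uXg_v^{-1}$, where
$X\in\cN$ is local in $I_j$ and $u,v\in\{t_j,t_{j+1}\}$. It is a function of
$\omega_{I_j}$ and a label. It \emph{returns} if $u=v$ and \emph{crosses}
otherwise. Shifting the slab by $\beta$ and conjugating $X$ by $\Omega$ leaves
$Y$ unchanged. Write $[Y]=[Y]_{B_a,B_b}$.

\begin{lemma}\label{l5}
The mean $[Y]$ is a segment with the same ends as $Y$. If $Y$ returns to $u$,
then $[Y]=[Y]_{B_u}$. If $Y$ crosses, then $[Y]=0$.
\end{lemma}

\begin{proof}
By (\ref{lab}) and Lemma~\ref{l3} with $k=1$, the line $Y-[Y]$ is orthogonal
to all lines that are functions of $\omega_{I_{j+1}}$ and a label. Thus
$[Y]=[Y]_{\omega_{I_{j+1}}}$. Write $Y=g_{u'}X'g_{v'}^{-1}$, where $u',v'$ are
the ends of $I_{j+1}$ congruent to $u,v$ modulo $\beta$. Then $X'$ differs
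from $X$ by powers of $\Omega$ and lies in $\cN$. We get
$[Y]=g_{u'}(\Pi_{I_{j+1}}X')g_{v'}^{-1}$, and (\ref{good}) proves the first
claim.

If $Y$ returns, approximate $X$ by $\Pi_JX$ as in (\ref{good}) and apply
Lemma~\ref{l4}. This proves the second claim.

For the third claim we use a volume count in the spirit of Ref.~\cite{Voi2}.
We may take $u=b$, $v=a$, since the other cases follow by taking adjoints or
exchanging the two slabs. Suppose $M=[Y]$ has $\|M\|\le1$ and
$\|M\|_2^2=3\delta^2>0$. For single blocks write
$|A|^2=N^{-1}\tr A^\dagger A$.

Let $d=\lceil14/\delta^4\rceil$. In a fixed large cube choose a maximal tree
and $d$ links outside it. They define $d$ loops based at a corner, which are
independent and Haar distributed when the links are. Let $W_{i,x}$ be their
translates to $x$, evaluated on $B_b$, and let $W_i=\bigoplus_xW_{i,x}$. The
segment $M^\dagger W_iM$ returns to $a$ and equals its own mean. By the second
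claim it equals a line that depends only on $S=(B_a,\xi)$, for some label. Call
the corresponding blocks $A_{i,x}$.

For $\eta>0$, let $\mathcal E_x$ be the event that some $N\times N$ matrix
$M'$ satisfies
\[
\|M'\|\le1,\qquad|M'|\ge\delta,\qquad
|M'^\dagger W_{i,x}M'-A_{i,x}|\le\eta\quad(i\le d).
\]
The choice $M'=M_x$ shows that, for every $\eta$,
\begin{equation}\label{often}
\lim V^{-1}\sum_x\QQ(\mathcal E_x)\ge\delta^2 .
\end{equation}

We now bound the Haar probability of $\mathcal E_x$ at fixed $S$. Replacing
$\eta$ by $3\eta$, we may take $M'$ from a net of at most $(3/\eta)^{2N^2}$
allowed matrices. Each has at least $p=\lfloor\delta^2N/2\rfloor$ singular
values not smaller than $\delta/\sqrt2$. So, in a basis fixed by $M'$, the
$p\times p$ corner of each $W_{i,x}$ lies in a given Hilbert--Schmidt ball of
radius $R=6\eta\sqrt N/\delta^2$. This ball has volume at most
$(\pi eR^2/p^2)^{p^2}$. For $2p\le N$ the corner $A$ of a Haar matrix has the
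density \cite{Hua}
\[
\pi^{-p^2}\prod_{j=0}^{p-1}\frac{(N-p+j)!}{(N-2p+j)!}\,
\det(1-A^\dagger A)^{N-2p}\le(N/\pi)^{p^2}
\]
on $\|A\|<1$. Each loop thus contributes a probability at most
$(C\eta)^{2p^2}$. Since $2p^2d\ge3N^2$ for large $N$, the Haar probability of
$\mathcal E_x$ is at most $(C\eta)^{N^2}$ for small $\eta$, with $C$
independent of $\eta$.

Divide the sites into a bounded number of classes with pairwise disjoint
cubes. By superadditivity and Lemma~\ref{l1}(i), the relative entropy of
$(W_{i,x})_{i\le d}$ given $S$ with respect to Haar measure is at most $CN^2$
on average over $x$ and $S$. By (\ref{ent}), the left side of (\ref{often}) is
at most $C/\log(1/C\eta)$. This is a contradiction for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3} for $w\ne0$]
A \emph{chain} of winding $w$ is a product $Y_1\cdots Y_k$ of segments whose
ends match: $v_i=u_{i+1}$ and $v_k=u_1+w\beta$. Inserting
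$g_{t_j}^{-1}g_{t_j}$ in (\ref{loop}) wherever the loop passes a time $t_j$,
we write $W_\cC$ as the normalized trace of a chain.

Merge cyclically adjacent segments that lie in the same slab, the successor of
$Y_k$ being $Y_1$ shifted by $w\beta$. If one segment remains, then $w=0$,
because a slab is shorter than $\beta$. Otherwise even and odd slabs
alternate. By (\ref{lab}) and Lemma~\ref{l3},
\begin{equation}\label{rec}
\big\langle\ntr(Y_1-[Y_1])\cdots(Y_k-[Y_k])\big\rangle\to0 .
\end{equation}
Expand the product. By Lemma~\ref{l5}, the terms containing the mean of a
crossing segment vanish. The mean of a returning segment is a function of
$B_u$ and a label. It is therefore a segment in both slabs adjacent to $u$,
and can be merged with a neighbor. So (\ref{rec}) expresses the averaged trace
of a chain through those of shorter chains with the same winding. For $w\ne0$
it vanishes by induction on $k$.
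\end{proof}

\section{Temperature independence of Wilson loops}\label{vac}

\begin{proof}[Proof of Theorem~\ref{t3} for $w=0$]
Now the recursion (\ref{rec}) ends with finitely many traces of single
segments. Let $\xi$ contain all labels used in it. We unroll the circle into a
measure $\QQ_\infty$ on the half line. Draw $(B_{t_0},\xi)$ from $\QQ$. Then,
for $j=0,1,2,\dots$, draw a new slab from
$\QQ(\omega_{I_j}\in\cdot\,|B_{t_j},\xi)$. Each pair $(\omega_{I_j},\xi)$ has
the same law as under $\QQ$. The slabs are independent given
$S=(\xi,B_{t_0},B_{t_1},\dots)$.

Each line $Y^\circ=Y-[Y]$ of the recursion remains centered given $S$ under
$\QQ_\infty$. Indeed, normalize it to $\|Y^\circ\|\le1$. Let $\xi'$ be a label
on the new space and $h=\EE[Y^\circ|S,\xi']$. Apply Lemma~\ref{l2} under
$\QQ$, with $\nu$ the conditional law of the slab given its ends and $\xi$.
Take $c_N$ so that $c_Nn\to\infty$ and $\xi'$ has at most $e^{c_Nn/2}$ values.
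A union bound gives
$\QQ_\infty\{(h,Y^\circ)>\eta\}\le\QQ(G^c)+e^{-c_Nn/2}\to0$. Hence
$\|h\|_2^2\le\eta$ for every $\eta$.

Shift $\cC$ by a multiple of $\beta$ into the half line. Lemma~\ref{l3}
applies to the even and the odd slabs, so (\ref{rec}) holds under $\QQ_\infty$
with the same functions $[Y_i]$. The merging is unchanged, since each nonzero
$[Y_i]$ depends on a single time slice and $\xi$. The final traces involve one
slab and are unchanged too. Consequently
\begin{equation}\label{unroll}
\langle W_\cC\rangle_\QQ-\langle W_\cC\rangle_{\QQ_\infty}\to0 .
\end{equation}

It remains to compare $\QQ_\infty$ with the vacuum. Let $\rho$ be the density
of $(B_a,B_b)$ under $\QQ(\cdot|\xi)$ relative to $\pi\otimes\pi$, with
marginals $\rho_a,\rho_b$. Let $D_0,D_1$ be the mean relative entropies of the
two slabs, given their ends and $\xi$, with respect to the conditioned vacuum
laws. By the chain rule, each period adds to the mean of
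$D(\QQ_\infty(\cdot|\xi)\|\PP^0)$ the amount
\begin{align*}
&\Big\langle\log\frac{\rho}{\rho_ak_\tau}
+\log\frac{\rho}{\rho_bk_{\beta-\tau}}\Big\rangle+D_0+D_1\\
&\qquad\le\mathcal I(B_a;B_b|\xi)+\big\langle D(\QQ(\cdot|\xi)\|\PP)\big\rangle=o(n).
\end{align*}
Here we used (\ref{pair}), superadditivity, (\ref{lab}) and
Lemma~\ref{l1}(iii). The initial slice contributes a finite amount at each
$N$.

Apply (\ref{ent}) to the exponent in (\ref{U}). Under $\QQ_\infty$ all its $k$
terms have the same average. Divide by $kn$, and let $k\to\infty$ and then
$N\to\infty$. With (\ref{unroll}) we obtain
\[
\re\big[y\lim(\langle W_\cC\rangle_\QQ-\langle W_\cC\rangle_0)\big]
\le\varphi(y)=o(|y|).
\]
Since $y$ can approach zero from any direction, the limit vanishes.
\end{proof}

\section{Fluctuations of conserved charges, pressure and quark condensate}\label{quarks}

The trace over the quarks gives $Z=Z_g\langle\prod_f\cD(m_f,\mu_f)\rangle_\PP$,
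where
\begin{equation}
\cD=e^{-2\beta\mu NV}\det(1+e^{\beta\mu}\mathcal T),\qquad
\mathcal T=\Omega^{-1}\,{\rm T}e^{-\int_0^\beta(K[U_t]+m\gamma_0)dt}.
\end{equation}
We need three properties of this determinant.

First, it has no zeros in the convex domain
$\mathcal O=\{\re m>|\re\mu|\}$. The reason is the same as in the
Vafa--Witten bound \cite{VW}. A zero would give a nonzero solution of
$\dot\Psi=-(K+m\gamma_0-\mu)\Psi$ with $\Psi(\beta)=-\Omega\Psi(0)$. Then
$\Psi^\dagger\gamma_0\Psi$ would be equal at $t=0$ and $t=\beta$. But
$\{K,\gamma_0\}\ge0$, so its derivative is at most
$-2(\re m-|\re\mu|)\Psi^\dagger\Psi<0$.

Second, $\cD>0$ for real $m>0$ and imaginary $\mu$. The matrix
$\gamma_0\gamma_5$ anticommutes with $K+m\gamma_0$, so $\mathcal T^\dagger$ is
similar to $\mathcal T^{-1}$. With $\det\mathcal T=1$ this makes $\cD$ real.
It has no zero as $K$ is scaled down to $0$, where it is positive.

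Third, $F=(\beta NV)^{-1}\log\cD$ is a sum of loops at large mass. Expand in
the hopping terms. The static propagator is a sum over images, with factors
$(-\Omega)^w$, of a function bounded by $e^{-(m-|\mu|)|t|}$. For real $m,\mu$
with $m-|\mu|$ large, the series converges geometrically and gives
\begin{equation}\label{hop}
F=2(m+3r)+\int_0^\beta\frac{dt}\beta\int d\kappa(\cC)\,
e^{-w\beta\mu}\,W_{\cC+t}+o(1).
\end{equation}
The complex measure $\kappa$ does not depend on $N$ or $\mu$, and the integral
converges absolutely. The part of $\kappa$ with $w=0$ does not depend on
$\beta$. The remainder comes from paths that wrap the spatial torus, which
have at least $L$ hops.

The function $F$ is holomorphic in $\mathcal O$, and
$\|\mathcal T\|\le e^{\beta(C+|m|)}$ bounds $\re F$ from above. By (\ref{hop})
and the Borel--Carath\'eodory inequality, $F$ is bounded on compact subsets of
$\mathcal O$, uniformly in $N$ and in the configuration. In particular
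$\log(Z/Z_g)=O(NV)$. Also $E_0-E_{0,g}=O(NV)$, because the quark part of $H$
has norm $O(NV)$ and $\psi$ minimizes $H_g$ in all color sectors. This proves
$P-P_g=O(N)$. Vanishing masses are included, since
$|\partial P/\partial m_f|\le CN$.

Theorem~\ref{t3}, dominated convergence in (\ref{hop}) and Vitali's theorem
now give, for every admissible $\QQ$,
\begin{equation}\label{mu}
\langle F(m,\mu)-F(m,0)\rangle_\QQ\to0
\end{equation}
locally uniformly in $\mathcal O$, together with all derivatives. Under (U)
the same argument shows that $\langle F(m,0)\rangle_\QQ$ is, up to $o(1)$,
independent of $\QQ$ and of $T<T_d$.

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $\mathcal S(\mu)=\beta NV\sum_fF(m_f,\mu_f)$. The measures
$d\QQ_\mu\propto e^{\re\mathcal S(\mu)}d\PP$ are admissible, and $\QQ_0$ is
the measure of QCD. Theorem~\ref{t3} gives the claim about the Polyakov loop.

At $\mu=0$ the derivative $\partial_\mu F$ is purely imaginary in every
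configuration. Its average is proportional to the quark density, which is
real, and so it vanishes. Therefore
\[
0\le\chi_f=N\langle\partial_\mu^2F\rangle_{\QQ_0}
+\beta N^2V\langle(\partial_\mu F)^2\rangle_{\QQ_0}
\le N\langle\partial_\mu^2F\rangle_{\QQ_0}=o(N)
\]
by (\ref{mu}). Convexity in $\mu$ and Jensen's inequality give
\[
0\le\log\frac{Z(\mu)}{Z(0)}
\le\log\frac{\langle e^{\re\mathcal S(\mu)}\rangle_\PP}{\langle e^{\mathcal S(0)}\rangle_\PP}
\le\langle\re\mathcal S(\mu)-\mathcal S(0)\rangle_{\QQ_\mu}=o(NV).
\]
Finally, an open interval on which $P=O(N)$ lies below $T_d$, so
$\chi_f=o(N)$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $m_f>0$. By Jensen's inequality $\log(Z/Z_g)$ lies between
$\langle\mathcal S(0)\rangle_\PP$ and $\langle\mathcal S(0)\rangle_{\QQ_0}$.
Hence
\begin{equation}\label{P}
P-P_g=\frac{E_0-E_{0,g}}V+N\sum_f\langle F(m_f,0)\rangle_\PP+o(N),
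\end{equation}
and the right side is independent of $T<T_d$ up to $o(N)$. Both $\beta P$ and
$\beta P_g$ are nonnegative and decrease with $\beta$, and both are $O(N)$ at
any fixed $T<T_d$. Thus $|P-P_g|\le CN/\beta$ for all large $\beta$, with $C$
independent of $\beta$. It follows that $P-P_g=o(N)$, and so $P=o(N)$, at
every $T<T_d$. The bound on $\partial P/\partial m_f$ extends this to $m_f=0$.

The pressure is convex in $T$. So for $T<T'<T_d$ the entropy density obeys
$0\le s(T)\le P(T')/(T'-T)$, and the energy density obeys
$0\le\epsilon\le Ts$.

By (\ref{P}), the free energy density at any $0\le T<T_d$ equals
$E_{0,g}/V-N\sum_f\langle F(m_f,0)\rangle_\PP+o(N)$, with $\PP$ taken at one
fixed temperature. The free energy is concave in $m_f$, and $\partial_m^2F$ is
locally bounded for $m>0$. The relation may therefore be differentiated, which
gives the claim about the condensate.

The spatial correlator is the $\QQ_0$ average of $(\beta V)^{-1}$ times a
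trace of two propagators $\cG=(\partial_t+K+m\gamma_0)^{-1}$. This trace is at
most $C\|\cG_f\|_{HS}\|\cG_{f'}\|_{HS}$. The Hermitian part of
$\gamma_0\cG^{-1}$ is at least $\re m$, so $\|\cG\|\le1/\re m$. Let $\cG_0$ be
the propagator at $K=0$. Then $\cG=\cG_0-\cG K\cG_0$ gives
$\|\cG\|_{HS}^2\le CNV$. At fixed $\QQ_0$, the correlator divided by $N$ is
thus holomorphic and locally bounded in the two valence masses for $\re m>0$.
At large masses it has a loop expansion like (\ref{hop}), with
$\beta$-independent weights for $w=0$. Theorem~\ref{t3} and Vitali's theorem
complete the proof.
\end{proof}

\section{Structure of the large $N_c$ phase diagram}

The consequences, and their limits, are the following.

$\bullet$ If the fluctuations of conserved charges are of order $N_c$ at some
temperature, then the pressure is not $o(N_c^2)$ at any higher temperature.
Neither the stringy fluid with the scaling of Ref.~\cite{G} nor a gas of
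quarks with confined gluons survives as a phase at $N_c=\infty$.

$\bullet$ Under the two pure glue assumptions of Theorem~\ref{t2}, which we
have not proved, the pressure below $T_d$ has no term of order $N_c$. A chiral
symmetry that is broken in the vacuum stays broken up to $T_d$, and no new
multiplets appear in the spatial correlators at leading order.

$\bullet$ The theorems hold at every lattice coupling, but our estimates are
not uniform in it. The limit $N_c\to\infty$ is taken before the continuum
limit and, for the condensate and the susceptibilities, before the chiral
limit. We obtain $o(N_c)$, not the expected $N_c^0$.

$\bullet$ An intermediate crossover regime at $N_c=3$ is not excluded, and
neither is a window that shrinks to $T_d$ as in Ref.~\cite{FFHM}. For
simulations at larger $N_c$, Theorem~\ref{t1} predicts that $\chi_f/N_c$ tends
to zero at every fixed $T<T_d$.

\end{document}
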